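\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BH}{\mathbb{H}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}

\title[Ping-pong and subgroups of bounded rank]{Ping-pong and subgroups of bounded rank in hyperbolic $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Biringer's finiteness theorem for subgroups of bounded rank in hyperbolic $3$-manifold groups. The Biringer--Souto decomposition of thick manifolds is replaced by a ping-pong argument with half-spaces.
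\end{abstract}

\maketitle

\section{Introduction}

A closed orientable $3$-manifold $N$ \emph{fibers over a $1$-orbifold} if it is a surface bundle over the circle $\BR/\BZ$, or if it is the union of two twisted interval bundles along their boundaries. In the second case the base is the mirrored interval $\BR/D_\infty$. A regular fiber $S$ determines an exact sequence
\begin{equation}\label{SES}
1\longrightarrow \pi_1S\longrightarrow \pi_1N\longrightarrow Q\longrightarrow 1,\qquad Q=\BZ \text{ or } D_\infty,
\end{equation}
and $\pi_1S$ is called the \emph{fiber subgroup}. The preimages of the subgroups of $Q$ form an infinite family of subgroups of bounded rank. In the hyperbolic setting, Biringer showed that fibrations and free products account for all such families.

\begin{theorem}[Biringer {\cite[Theorem 1.1]{Biringer}}]\label{main}
Let $M$ be an orientable hyperbolizable $3$-manifold such that $G=\pi_1M$ is finitely generated and contains no $\BZ^2$. For each $k\in\BN$ there is a finite set $\CS$ of subgroups of $G$ such that every $H\le G$ of rank at most $k$ satisfies one of the following.
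\begin{enumerate}
\item $H=H_1*\cdots*H_m*F$, where $F$ is free and each $H_i$ is conjugate in $G$ to an element of $\CS$.
\item The cover of $M$ corresponding to $H$ is compact and fibers over a $1$-orbifold, and the fiber subgroup belongs to $\CS$.
\end{enumerate}
\end{theorem}

The purpose of this note is to give a short proof. Represent a sequence of subgroups of rank at most $k$ by graphs of nearly minimal length, with edges labelled in $G$. Along a subsequence, each label is constant or converges to a point at infinity. The constant labels generate finitely many fixed subgroups. If these are convex cocompact, minimality forces the limits of the other labels to lie in distinct orbits of their domains of discontinuity, and ping-pong gives (1). If one of them is not, it is a virtual fiber, and the subgroups containing it can be listed by hand. Three substantial results are quoted: hyperbolization, the description of geometrically infinite subgroups given by tameness and the covering theorem, and the fibration theorem of Hempel--Jaco. The first two are also used in \cite{Biringer}, and none of the three involves a bound on rank.

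The original proof rests on the main theorem of the memoir \cite{BS}, together with geometric limits and a finiteness theorem of Delzant \cite{Delzant}. Biringer points out that the infinite index case can be deduced from work of Kapovich--Weidmann \cite[Theorem 7.5]{KW05}, and that he knows no proof of the whole statement avoiding \cite{BS}. Our Theorem \ref{realthm} is in substance a dichotomy of Kapovich--Weidmann \cite{KW04,KW05}, whose Nielsen methods have been extended to relatively hyperbolic groups by Weidmann--Weller \cite{WW}. We prove it from scratch. Minimal carrier graphs go back to White \cite{White}, their division into short and long edges to Souto \cite{Souto}, and folds to Stallings \cite{Stallings}. The most direct treatment we know is that of Lazarovich--Munro \cite[Theorem B]{LM}. They show that minimal carriers of torsion-free locally quasiconvex subgroups are uniformly quasigeodesic, using an induction on edges and the local-to-global principle, and their two shortening moves correspond to our slide and fold. The idea of considering the group generated by two conjugates of a virtual fiber comes from \cite[Lemma 5.5]{KW05}.

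We add two things to this work. The first is the passage to the sphere at infinity (Claim \ref{orbits}), which replaces the induction and the quasigeodesic estimates by Klein's ping-pong argument. The second is the observation that the finite index case needs no more geometry than the infinite index case (Lemma \ref{overgroups}).

Biringer's application to towers of covers follows as in \cite{Biringer}.

\begin{corollary}[{\cite[Corollary 1.2]{Biringer}}]
Let $M$ be a closed orientable hyperbolic $3$-manifold, and let $H_1>H_2>\cdots$ be finite index subgroups of $\pi_1M$ of bounded rank. After passing to a subsequence, the cover $N$ corresponding to $H_1$ fibers over a $1$-orbifold, and each $H_i$ is the preimage of a finite index subgroup of $Q$ in \eqref{SES}.
\end{corollary}

\begin{proof}
Each $H_i$ is one-ended, so it satisfies (1) only if it is conjugate to an element of $\CS$. The indices are distinct, so this happens for finitely many $i$. The other $H_i$ satisfy (2), and infinitely many of them have the same fiber subgroup.
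\end{proof}

\subsection{Organization}
In \S\ref{hyp} we recall what is needed about Kleinian groups, in \S\ref{fibers} we list the subgroups that contain a virtual fiber, and in \S\ref{graphs} we introduce carrier graphs. Theorem \ref{main} is proved in \S\ref{pfsec}.

\section{Background}

\subsection{Hyperbolic geometry}\label{hyp}
A \emph{Kleinian group} is a discrete torsion-free group $A$ of orientation preserving isometries of $\BH^3$. It acts freely and properly discontinuously on $\overline{\BH}{}^3\setminus\Lambda(A)$, where $\overline{\BH}{}^3=\BH^3\cup\partial\BH^3$ and $\Lambda(A)$ is the limit set. It is \emph{convex cocompact} if it acts cocompactly on some nonempty closed convex invariant subset of $\BH^3$.

Let $M$ and $G$ be as in Theorem \ref{main}. We identify $G$ with a convex cocompact Kleinian group, which is cocompact exactly when $M$ is closed. For closed $M$ we use its hyperbolic structure, and otherwise we apply Thurston's hyperbolization theorem \cite{Kapovich} to a compact core. The following is a standard consequence of tameness \cite{Agol,CG} and the Thurston--Canary covering theorem \cite{Canary}; see \cite[\S8]{CanarySurvey} or \cite[\S4]{KW05}.

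\begin{theorem}\label{tame}
Suppose $A\le G$ is finitely generated and not convex cocompact. Then $M$ is closed, and a finite index subgroup of $A$ is the fiber subgroup of a finite cover of $M$ that fibers over the circle.
\end{theorem}

Fix $o\in\BH^3$ and set $|g|=d(o,go)$. Then $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$, and only finitely many $g\in G$ have $|g|$ below a given bound. For $\xi\in\partial\BH^3$, write $g_n\to\xi$ if $g_no\to\xi$. In that case $ag_nb\to a\xi$ for any fixed $a,b\in G$. In particular, \emph{right multiplication does not change the limit}.

For $g\ne1$, let $P(g)=\{x\in\BH^3: d(x,go)\le d(x,o)\}$. Directly from the definition,
\begin{equation}\label{halfspace}
g\big(\BH^3\setminus P(g^{-1})\big)\subset P(g).
\end{equation}
The half-space $P(g)$ contains $go$ and has distance $|g|/2$ from $o$. So if $g_n\to\xi$, then $P(g_n)$ eventually lies in any given neighborhood of $\xi$ in $\overline{\BH}{}^3$.

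\begin{lemma}\label{shorten}
Let $A\le G$ be convex cocompact and let $\xi\in\Lambda(A)$. There are a constant $D$ and elements $u\in A$, with $|u|$ arbitrarily large, such that every sequence $g_n\to\xi$ in $G$ satisfies
\[
|u^{-1}g_n|\le|g_n|-|u|+D\qquad\text{for all large } n.
\]
\end{lemma}

\begin{proof}
By convex cocompactness, the ray $[o,\xi)$ stays within some distance $R$ of the orbit $Ao$. Take $x$ far out on the ray, and $u\in A$ with $d(x,uo)\le R$. If $g_n\to\xi$, then for large $n$ the segment $[o,g_no]$ passes within $1$ of $x$, and hence within $R+1$ of $uo$. Thus $|u|+|u^{-1}g_n|=d(o,uo)+d(uo,g_no)\le|g_n|+2R+2$.
\end{proof}

\subsection{Virtual fibers}\label{fibers}
We use the following special case of \cite[Theorem 3]{HJ}.

\begin{theorem}[Hempel--Jaco]\label{HJthm}
Let $N$ be a closed orientable hyperbolic $3$-manifold, and let $K$ be a normal subgroup of infinite index in $\pi_1N$ that is a closed surface group of genus at least $2$. Then $N$ fibers over a $1$-orbifold, and $K$ is a finite index subgroup of the fiber subgroup.
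\end{theorem}

\begin{lemma}\label{overgroups}
Suppose $A\le G$ is finitely generated and not convex cocompact. There is a finite set $\CS_A$ of subgroups of $G$ such that every $H\le G$ containing a conjugate of $A$ either is conjugate to an element of $\CS_A$, or corresponds to a closed cover of $M$ that fibers over a $1$-orbifold with fiber subgroup in $\CS_A$.
\end{lemma}

\begin{proof}
By Theorem \ref{tame}, $M$ is closed and $A$ contains, with finite index, a closed surface group $K$ that is normal in a finite index subgroup $G_0\le G$, with $G_0/K\cong\BZ$. Intersecting $K$ and $G_0$ with the normal core of $G_0$, we may assume that $G_0$ is normal in $G$. The normalizer $C$ of $K$ contains $G_0$. So $K$ has finitely many conjugates, and each is normal in $G_0$ with quotient $\BZ$. As the argument below applies to each conjugate, it suffices to treat the subgroups $H$ that contain $K$.

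Suppose first that $H\not\le C$. Then $H$ contains a conjugate $K'\ne K$ of $K$. We have $K'\not\le K$, since a surjection $G_0/K'\to G_0/K$ of infinite cyclic groups is injective. So $K'$ has nontrivial image in $G_0/K\cong\BZ$, and $KK'$ has finite index in $G$. There are finitely many groups $KK'$, and each lies in finitely many subgroups of $G$. This leaves finitely many possibilities for $H$, which we put in $\CS_A$.

Now suppose that $H\le C$. By Theorem \ref{HJthm}, the closed manifold $C\backslash\BH^3$ fibers over a $1$-orbifold. Let $\phi:C\to Q$ be the surjection in \eqref{SES}. Its kernel $\hat K$ contains $K$ with finite index.

If $\phi(H)$ is infinite, then $H$ has finite index in $C$. The fibration lifts to $H\backslash\BH^3$, with base $\BR/\phi(H)$ and fiber subgroup $H\cap\hat K$. This is one of the finitely many groups between $K$ and $\hat K$, which we put in $\CS_A$.

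If $\phi(H)$ is finite, we use that $Q$ has at most three conjugacy classes of finite subgroups. After conjugation in $C$, the group $H$ lies between $K$ and one of at most three fixed groups containing $K$ with finite index. We put these finitely many possibilities for $H$ in $\CS_A$ as well.
\end{proof}

\subsection{Carrier graphs}\label{graphs}
Fix $k\in\BN$. Edges of graphs are oriented, and $\bar e$ denotes the reverse of $e$. A \emph{loop} is an edge whose endpoints coincide. Let $Y$ be a finite connected graph with first Betti number at most $k$, whose edges have labels $g_e\in G$ satisfying $g_{\bar e}=g_e^{-1}$. The label of a path is the product of the labels of its edges. We say that $Y$ \emph{carries} $H\le G$ if the labels of the closed paths at some, and hence any, vertex form a conjugate of $H$. Every subgroup of rank at most $k$ is carried by a graph with one vertex.

The \emph{length} of $Y$ is $\ell(Y)=\sum|g_e|$. Here, and when counting edges, each pair $\{e,\bar e\}$ is counted once. Let $\ell(H)$ be the infimum of the lengths of the graphs that carry $H$.

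To \emph{multiply $e$ by $c\in G$} means to replace $g_e$ by $cg_e$, and accordingly $g_{\bar e}$ by $g_{\bar e}c^{-1}$. We use three moves.
\begin{itemize}
\item \emph{Slide.} Let $e$ leave the vertex $v$, and let $p$ be a closed path at $v$ that uses neither $e$ nor $\bar e$. Multiply $e$ by the label of $p$.
\item \emph{Collapse.} Let $e$ run from $v$ to $w\neq v$. Multiply every edge $f\ne\bar e$ leaving $w$ by $g_e$, and then contract $e$.
\item \emph{Fold along $u\in G$.} Let $e\ne f$ both leave $v$, where $f=\bar e$ is allowed. Add a new vertex $w$, and an edge from $v$ to $w$ labelled $u$. Move the initial ends of $e$ and $f$ to $w$, and multiply both edges by $u^{-1}$.
\end{itemize}
These moves preserve the Betti number and the subgroup carried. Indeed, a slide precomposes the labelling with the homotopy equivalence $e\mapsto pe$, a collapse preserves the labels of closed paths at $v$, and a fold is undone by collapsing the new edge.

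\begin{lemma}\label{edges}
Every $H\le G$ of rank at most $k$ is carried by a graph with at most $3k$ edges and length at most $\ell(H)+1$.
\end{lemma}

\begin{proof}
Among the graphs of length at most $\ell(H)+1$ that carry $H$, take one with fewest edges. If it has one vertex, it has at most $k$ edges. Otherwise every vertex $w$ has valence at least $3$: if not, collapsing an edge into $w$ would not increase the length, by the triangle inequality. The numbers of edges and vertices then satisfy $2E\ge3V$ and $E-V\le k-1$, so $E\le3k-3$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{pfsec}

The geometric content of the proof is the following statement.

\begin{theorem}\label{realthm}
Let $G$ be a convex cocompact Kleinian group and let $k\in\BN$. There is a finite set $\CA$ of subgroups of $G$, each of rank at most $k$, such that every $H\le G$ of rank at most $k$ either
\begin{enumerate}
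\item[(a)] is a free product of conjugates of elements of $\CA$ and a free group, or
\item[(b)] contains a conjugate of an element of $\CA$ that is not convex cocompact.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{realthm}]
Let $\CS$ be the union of $\CA$ and the sets $\CS_A$ of Lemma \ref{overgroups}, for those $A\in\CA$ that are not convex cocompact. If $H$ satisfies (a), it satisfies (1). If $H$ satisfies (b), then by Lemma \ref{overgroups} it satisfies either (1), with a single factor, or (2).
\end{proof}

We now prove Theorem \ref{realthm}. Let $\CA_n$ be the finite set of subgroups generated by at most $k$ elements $g\in G$ with $|g|\le n$. Suppose that no $\CA_n$ works. For each $n$, choose a subgroup $H_n$ of rank at most $k$ that satisfies neither (a) nor (b) with respect to $\CA_n$, and a graph $Y_n$ carrying $H_n$ as in Lemma \ref{edges}.

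Restrict $n$ to an infinite subset of $\BN$ on which all the $Y_n$ have the same underlying graph, and on which the label $g_{e,n}$ of each edge $e$ either is independent of $n$ or converges to a point $\xi_e\in\Lambda(G)$. Call $e$ \emph{short} or \emph{long} accordingly. The reverse of a long edge is long.

If a short edge is not a loop, collapse it in every $Y_n$. This multiplies the other labels on the left and right by elements independent of $n$. So short edges stay short, long edges stay long, and the lengths change by a bounded amount. After finitely many collapses, every short edge is a loop, and there is a constant $B$ with
\begin{equation}\label{minimal}
\ell(Y_n)\le\ell(H_n)+B\qquad\text{for all } n.
\end{equation}
From now on, $\xi_e$ refers to the labels of these collapsed graphs.

For each vertex $v$, let $A_v$ be the group generated by the labels of the short loops at $v$. It does not depend on $n$, it belongs to $\CA_n$ for large $n$, and every $H_n$ contains a conjugate of it. Since $H_n$ fails (b), \emph{each $A_v$ is convex cocompact}.

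\begin{claim}\label{orbits}
For each vertex $v$, the points $\xi_e$, as $e$ ranges over the long edges leaving $v$, lie outside $\Lambda(A_v)$ and in distinct $A_v$-orbits.
\end{claim}

\begin{proof}
By \eqref{minimal}, no sequence of moves can shorten $Y_n$ by more than $B$.

Suppose that $\xi_e\in\Lambda(A_v)$. Apply Lemma \ref{shorten} to $A_v$ and $\xi_e$, choosing $u\in A_v$ with $|u|>B+D$. Multiplying $e$ by $u^{-1}$ is a slide. For large $n$ it shortens $Y_n$ by at least $|u|-D>B$, which is impossible.

Suppose next that $\xi_e=a\xi_f$, where $a\in A_v$ and $e\ne f$ are long edges leaving $v$. Multiply $f$ by $a$. This is a slide, and it adds at most $|a|$ to the length. The labels of $e$ and $f$ now both converge to $\xi_e$. This holds even if $f=\bar e$, since the label of $e$ has then only been multiplied on the right.

Apply Lemma \ref{shorten} to $G$ and $\xi_e$, choosing $u$ with $|u|>B+|a|+2D$, and fold $e$ and $f$ along $u$. The new edge adds $|u|$ to the length. For large $n$, multiplying $e$ by $u^{-1}$ saves at least $|u|-D$. The label of $f$ still converges to $\xi_e$, having at worst been multiplied on the right, so for large $n$ multiplying $f$ by $u^{-1}$ saves at least $|u|-D$ more. The net saving is at least $|u|-2D-|a|>B$, which is again impossible.
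\end{proof}

The group $A_v$ acts freely and properly discontinuously on $\overline{\BH}{}^3\setminus\Lambda(A_v)$. So by Claim \ref{orbits}, we can choose a neighborhood $U_e\subset\overline{\BH}{}^3$ of each $\xi_e$ such that, for every vertex $v$,
\begin{equation}\label{disjoint}
\begin{gathered}
\text{the sets } aU_e, \text{ indexed by } a\in A_v \text{ and the long edges } e \text{ leaving } v,\\
\text{are pairwise disjoint and do not contain } o.
\end{gathered}
\end{equation}
Fix $n$ so large that every $A_v$ belongs to $\CA_n$, and $P(g_{e,n})\subset U_e$ for every long edge $e$. Write $g_e=g_{e,n}$. By \eqref{halfspace},
\begin{equation}\label{pingpong}
g_e(\BH^3\setminus U_{\bar e})\subset U_e.
\end{equation}

Consider the graph of groups formed by the vertices and long edges of $Y_n$, with vertex groups $A_v$ and trivial edge groups. Its fundamental group $L$ at a vertex $v_0$ is the free product of one copy of each $A_v$ and a free group \cite[\S I.5]{Serre}. Each element of $L$ is represented by a word
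\[
a_0e_1a_1\cdots e_ra_r,
\]
where $e_1\cdots e_r$ is a closed path of long edges with vertices $v_0,v_1,\dots,v_r=v_0$, and $a_j\in A_{v_j}$. By cancelling, we can arrange that $(a_j,e_{j+1})\neq(1,\bar e_j)$ for $0<j<r$. Replacing each $e_j$ by $g_{e_j}$ defines a homomorphism $\rho:L\to G$. Its image is a conjugate of $H_n$, since $Y_n$ carries $H_n$, and it maps the copy of $A_v$ onto a conjugate of $A_v$.

We check that $\rho$ is injective. A word with $r=0$ is sent to $a_0$, so suppose $r\ge1$. Set
\[
x_r=a_ro,\qquad x_{j-1}=a_{j-1}g_{e_j}x_j\quad(1\le j\le r).
\]
By \eqref{disjoint}, $x_r\notin U_{\bar e_r}$. Whenever $x_j\notin U_{\bar e_j}$, we get $x_{j-1}\in a_{j-1}U_{e_j}$ from \eqref{pingpong}. If $j>1$, this set is disjoint from $U_{\bar e_{j-1}}$ by \eqref{disjoint}, since $(a_{j-1},e_j)\ne(1,\bar e_{j-1})$. By descending induction, $x_0\in a_0U_{e_1}$, and so $x_0\ne o$. Since $x_0=\rho(a_0e_1\cdots e_ra_r)\,o$, the word is not in the kernel of $\rho$.

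Hence $H_n$ is a free product of conjugates of the groups $A_v\in\CA_n$ and a free group. This contradicts the choice of $H_n$, and proves Theorem \ref{realthm}. \qed

\begin{remark}
In \cite[Theorem 3.1]{Biringer}, the genus of the fibers is bounded in terms of $k$ alone. The argument above gives the explicit bound $k-1$. In the fibered case of Lemma \ref{overgroups}, we may assume $K\le A\le H\le C$, where $A\in\CA$ has rank at most $k$. The group $\phi(A)$ is finite, so it has order at most $2$, and $A\cap\hat K$ has rank at most $2k-1$. This group has finite index in the fiber subgroup $H\cap\hat K$, so the fiber has genus at most $k-1$.
\end{remark}

\end{document}
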